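# Rotational cmc surfaces and channel linear Weingarten surfaces from one constant vector

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polly classified, in terms of Jacobi elliptic functions, the rotational surfaces of constant mean curvature (cmc) in $S^3$ and $H^3$ and those of constant harmonic mean curvature $|\bar H|>1$ in $H^3$. He deduced the missing case of the classification of channel linear Weingarten surfaces. We give a short, self-contained proof of these results. The differential equations come from expanding one constant vector in the moving frame of the profile curve. The rotational symmetry of a channel surface comes from differentiating one unit vector twice.

## 1. Known results and what is new

The results proved here are Theorems 4.6–4.8, 4.14, 4.15, 5.3 and 5.6 of Polly [P]. His proof takes place in Lie sphere geometry. It uses the description of linear Weingarten surfaces as $\Omega$-surfaces, Christoffel dual lifts of isothermic sphere congruences, and a long elimination, with a separate set-up for parabolic rotations. For channel surfaces it also imports a classification of parallel families and the theorem of Hertrich-Jeromin, Pember and Polly [HPP] that non-tubular channel linear Weingarten surfaces are rotational.

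More elementary treatments of parts of the problem are known.

- Do Carmo and Dajczer [dCD] compute the principal curvatures from explicit parametrizations, which leads to a second-order equation.
- Perdomo [Pe1] derives that equation from the Gauss and Codazzi equations, integrates it, and recovers the profile from an auxiliary frame. He treats semi-Riemannian space forms in [Pe2].
- Closest to our first step is the work of Castro, Castro-Infantes and Castro-Infantes [CCC]. In $S^3$ they recover a profile of non-constant height from its *spherical angular momentum*, and they find the mean curvature by computing the normal and both fundamental forms. Up to sign, our function $m$ is their momentum, and its derivative and area formulas appear there.

The parametrizations and the first integral are therefore not new. Our contribution is the proof, which is simpler in three ways.

1. **One calculation covers every case.** The generator of the rotations contains a constant vector $v$. Its coordinates in the moving frame give both principal curvatures, the radial equation and the angular equation. We compute no explicit normal, second fundamental form or curvature tensor. The same lines cover $S^3$, all three rotation types in $H^3$, constant harmonic mean curvature, and profiles of constant radius.
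2. **Rotational symmetry is proved directly.** We write down the generator and check that its derivative vanishes. This replaces the Lie-geometric argument of [HPP]. For related results in $\mathbb R^3$, see [GM, Theorem 4.2] and [CHPT, §2].
3. **One family suffices for the channel classification.** Apart from round spheres, the harmonic mean curvature alternative in [P, Theorem 5.6] can be dropped. The underlying Bonnet-type fact is known (see [HTZ, §5], and [BHR] for nets). We prove it with the intermediate value theorem.

We use only the basic notions of surface theory, existence and uniqueness for ordinary differential equations, and the standard identities for Jacobi's functions.

## 2. Statements

Let $V$ be $\mathbb R^4$ or $\mathbb R^{3,1}$. We consider spacelike surfaces $x$ in the quadric $\langle x,x\rangle=\varepsilon$, with unit normal $y$ satisfying $\langle y,y\rangle=\eta$. Here
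$$(\varepsilon,\eta)=(1,1)\text{ for }S^3,\qquad(-1,1)\text{ for }H^3,\qquad(1,-1)\text{ for de Sitter space }dS^3.$$
The principal curvatures are defined by $dy=-k_i\,dx$ in the principal directions, and $H=(k_1+k_2)/2$.

Exchanging $x$ and $y$ inverts the principal curvatures. So if a surface in $H^3$ has constant harmonic mean curvature $\bar H=2k_1k_2/(k_1+k_2)\ne0$, its Gauss map is a cmc surface in $dS^3$ with $H=1/\bar H$.

A group of rotations has the form $\exp(\theta A)$, where
$$Az=\langle z,v\rangle e-\langle z,e\rangle v,\qquad \langle e,e\rangle=1,\quad \langle e,v\rangle=0,\quad v\ne0. \tag{1}$$
After rescaling $\theta$, the number $\delta=\langle v,v\rangle$ is $1$, $-1$ or $0$. The rotations are then called elliptic, hyperbolic or parabolic. As in [P], a *rotational surface* is an immersion
$$x(\theta,t)=\exp(\theta A)\gamma(t),$$
where the profile $\gamma$ maps an interval into $e^\perp$.

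Put $\sigma=\varepsilon\delta$. For functions $r(t)>0$ and $\psi(t)$, put $d=\sqrt{|r^2-\sigma|}$ and define the following models.

| Type | $x(\theta,t)=(z_0,z_1,z_2,z_3)$ |
|---|---|
| $S^3$ | $(r\cos\theta,\ r\sin\theta,\ d\cos\psi,\ d\sin\psi)$ |
| $\mathbb R^{3,1}$, elliptic | $(d\cosh\psi,\ d\sinh\psi,\ r\cos\theta,\ r\sin\theta)$ |
| $\mathbb R^{3,1}$, hyperbolic | $(r\cosh\theta,\ r\sinh\theta,\ d\cos\psi,\ d\sin\psi)$ |
| $\mathbb R^{3,1}$, parabolic | $\left(\dfrac{r^2(\theta^2+\psi^2)-\varepsilon}{2r},\ r\theta,\ r,\ r\psi\right)$ |

The first three rows use orthonormal coordinates, with $z_0$ timelike in $\mathbb R^{3,1}$. The last row uses the form $-2z_0z_2+z_1^2+z_3^2$. In the second row, $\cosh$ and $\sinh$ are exchanged where $r^2<\sigma$, which happens only in $dS^3$.

For constants $H$ and $C$, put
$$P(u)=\delta u-\varepsilon u^2-\eta(Hu-C)^2,$$
and let $L=-(\varepsilon+\eta H^2)$ be the coefficient of $u^2$. For Jacobi functions of modulus $p\in[0,1]$, write
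$$\Pi(N;z)=\int\frac{dz}{1-N\operatorname{sn}^2z},\qquad \mathcal E(z)=\int\operatorname{dn}^2z\,dz.$$
Constants of integration do not matter, since $\psi\mapsto\pm\psi+\text{const}$ is an isometry in each model.

**Theorem 1.**

**(a)** *Every rotational surface of constant mean curvature $H$ can be parametrized so that it is congruent to its model on each interval where $r^2\ne\sigma$. Here, for some constant $C$,*
$$r'^2=P(r^2),\qquad r''=rP'(r^2), \tag{2}$$
$$\psi'=\frac{Hr^2-C}{r^2-\sigma}. \tag{3}$$
*The function $r>0$ satisfies (2) along the whole profile. The points where $r^2=\sigma$ are isolated, and the profile continues analytically across them. The principal curvatures are $H\pm C/r^2$. Conversely, every positive solution of (2) comes from such a surface.*

**(b)** *In the following cases $P$ has real roots $\alpha\ge\beta$, and after a translation of $t$ the function $r$ is as shown.*

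| Case | $r(t)$ | $\Xi^2$ | $p^2$ |
|---|---|---|---|
| I: $S^3$, or $H^3$ with $H^2>1$ | $\sqrt\alpha\,\operatorname{dn}(\Xi t)$ | $-L\alpha$ | $(\alpha-\beta)/\alpha$ |
| II: $H^3$ with $H^2<1$ | $\sqrt\alpha/\operatorname{cn}(\Xi t)$ | $L(\alpha-\beta)$ | $-\beta/(\alpha-\beta)$ |
| III: $dS^3$ with $H^2<1$ | $\sqrt\alpha\,\operatorname{cn}(\Xi t)$ | $-L(\alpha-\beta)$ | $\alpha/(\alpha-\beta)$ |

*In case II with $C=0$ we take $\delta=-1$. The other values of $\delta$ give pieces of the same totally umbilic surface.*

*If $C=\sigma H$, then $\psi=Ht$. Otherwise, with $\omega=\alpha-\beta$ in case I and $\omega=\alpha$ in case III,*
$$\psi=\begin{cases}
Ht+\dfrac{\sigma H-C}{(\alpha-\sigma)\Xi}\,\Pi\Big(\dfrac{\omega}{\alpha-\sigma};\Xi t\Big)&\text{in cases I and III},\\[3mm]
\sigma Ct+\dfrac{\alpha(H-\sigma C)}{(\alpha-\sigma)\Xi}\,\Pi\Big(\dfrac{\sigma}{\sigma-\alpha};\Xi t\Big)&\text{in case II with }\sigma=\pm1,\\[3mm]
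\operatorname{sgn}(C)\Big(t-\dfrac2\Xi\,\mathcal E(\Xi t)\Big)&\text{in case II with }\sigma=0.
\end{cases}$$

Parallel surfaces may be singular, so we state the second theorem for fronts. A *front* in $H^3$ is an immersion $(f,n)$ of a connected surface $M$ into $H^3\times dS^3$ with $\langle f,n\rangle=\langle df,n\rangle=0$. Its parallel fronts are
$$(\tilde f,\tilde n)=(f\cosh\tau+n\sinh\tau,\ f\sinh\tau+n\cosh\tau).$$
Parallel fronts have the same umbilics and curvature lines. Their principal curvatures lie in $\mathbb R\cup\{\infty\}$ and are related by
$$k=\frac{\tilde k+\lambda}{1+\lambda\tilde k},\qquad\lambda=\tanh\tau. \tag{4}$$

A front is a *channel front* if, on each component of the non-umbilic set, one principal curvature is constant along its own curvature lines. We call that curvature $k_2$. Envelopes of one-parameter families of spheres have this property, and by (4) it passes to parallel fronts.

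**Theorem 2.** *Let a channel front in $H^3$ satisfy*
$$a\,k_1k_2+b(k_1+k_2)+c=0,\qquad |a+c|<2|b|, \tag{5}$$
*where the equation is read in homogeneous coordinates if some $k_i=\infty$. Then the front is parallel to part of a surface in case II of Theorem 1, or to part of a round sphere.*

Round spheres, with their poles removed, are the surfaces whose Gauss maps are case III with $C=0$. So Theorem 2 contains [P, Theorem 5.6].

## 3. Proof of Theorem 1

### The three identities

Put $r=\langle\gamma,v\rangle$. At $\theta=0$ we have $x_\theta=A\gamma=re$, so $r\ne0$. Replacing $(v,\theta)$ by $(-v,-\theta)$ if necessary, assume $r>0$. Choose $t$ so that $\gamma'=rT$ with $T$ a unit vector.

The normal $\nu=y(0,\cdot)$ is orthogonal to $e$. Hence $(\gamma,T,\nu)$ is an orthonormal frame of $e^\perp$, with signs $(\varepsilon,1,\eta)$. Expand the constant vector $v$ in this frame:
$$v=\varepsilon r\gamma+wT+\eta m\nu,\qquad w=\langle T,v\rangle,\quad m=\langle\nu,v\rangle. \tag{6}$$
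At $\theta=0$ we have $y_\theta=A\nu=me$. So $e$ is a principal direction, with $k_2=-m/r$. The other principal direction is $T$, and the frame equations are
$$\gamma'=rT,\qquad\nu'=-k_1rT,\qquad T'=r(\eta k_1\nu-\varepsilon\gamma). \tag{7}$$
Taking inner products with $v$ gives
$$r'=rw,\qquad m'=-k_1r',\qquad w'=\eta k_1rm-\varepsilon r^2. \tag{8}$$

Since $k_1r-m=2Hr$, we get $(rm)'=(m-k_1r)r'=-2Hrr'$. This is the first of the following identities. The other two are read off from (6):
$$\boxed{\ rm=C-Hr^2,\qquad \varepsilon r^2+w^2+\eta m^2=\delta,\qquad \det(v,\gamma,\gamma')=\pm rm.\ } \tag{9}$$
Here $\det$ is the volume form of $e^\perp$, and the sign is constant.

### Part (a)

The first identity gives $k_2=H-C/r^2$, and hence $k_1=H+C/r^2$. The second, multiplied by $r^2$, is $r'^2=P(r^2)$. By (8) and (9),
$$r''=r(w^2+w')=r\,(\delta-2\varepsilon r^2+2\eta Hrm)=rP'(r^2).$$
This proves (2).

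For the third identity, choose the coordinate basis $e_0,\dots,e_3$ so that $(v,e)$ is $(e_0,e_1)$, $(e_2,e_3)$, $(-e_0,e_1)$, $(-e_0,e_1)$ in the four models respectively. Where $r^2\ne\sigma$, the equations $\langle\gamma,v\rangle=r$ and $\langle\gamma,\gamma\rangle=\varepsilon$ say that $\gamma$ is the model at $\theta=0$ for some function $\psi$, up to coordinate reflections. Applying $\exp(\theta A)$ gives the stated dependence on $\theta$.

Since $\pm v$ is a basis vector, $\det(v,\gamma,\gamma')$ is, up to sign, the Wronskian of the two remaining coordinates of $\gamma$. These are
$$(d\cos\psi,d\sin\psi),\qquad(d\cosh\psi,d\sinh\psi),\qquad\text{or}\qquad(r,r\psi).$$
In each case the Wronskian is $d^2\psi'$. So (9) gives (3), after replacing $\psi$ by $-\psi$ if necessary.

By (2), $r$ is analytic, and then by (7) so is $\gamma$. If $r^2\equiv\sigma$, then $\sigma=1$ and $P(1)=P'(1)=0$. But $P(1)=0$ forces $C=H$, and then $P'(1)=-\varepsilon\ne0$. So the points where $r^2=\sigma$ are isolated.

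Conversely, let $r>0$ solve (2). Define $w=r'/r$, $m=C/r-Hr$ and $k_1=H+C/r^2$. Reversing the calculation above gives (8) and the second identity of (9). Solve the linear system (7) with an orthonormal initial frame in $e^\perp$, and define $v$ by (6). The frame stays orthonormal, and the equations (8) are exactly the three components of $v'=0$. Thus $v$ is a nonzero constant vector with $\langle v,v\rangle=\delta$. The surface $\exp(\theta A)\gamma$ has principal curvatures $k_1$ and $-m/r$, whose mean is $H$.

### Part (b)

*The roots.* We use only that $P(r^2)\ge0$ and that the product of the roots is $-\eta C^2/L$.

In cases I and III we have $L<0$, so the roots are real and $\beta\le r^2\le\alpha$. Thus $\alpha>0$. The product gives $\beta\ge0$ in case I and $\beta\le0$ in case III.

In case II we have $L>0$, and the product gives $\alpha>0>\beta$ if $C\ne0$. If $C=0$, then $k_1=k_2=H$, so $y+Hx$ is a constant spacelike vector. The surface then lies in the plane or equidistant surface of curvature $H$, which is unique up to congruence. For $\delta=-1$ we have $\alpha=1/L$ and $\beta=0$, and the table gives $r=\sqrt\alpha/\cos t$. The metric $r^2(dt^2+d\theta^2)$ is complete, so this choice gives the whole surface.

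*The radius.* With $q^2=1-p^2$ and $\operatorname{nc}=1/\operatorname{cn}$, Jacobi's functions satisfy [DLMF, §22.13]
$$\begin{aligned}
(\operatorname{dn}')^2&=(1-\operatorname{dn}^2)(\operatorname{dn}^2-q^2),\\
(\operatorname{nc}')^2&=(\operatorname{nc}^2-1)(p^2+q^2\operatorname{nc}^2),\\
(\operatorname{cn}')^2&=(1-\operatorname{cn}^2)(q^2+p^2\operatorname{cn}^2).
\end{aligned}$$
With the constants in the table, each of these becomes $r'^2=L(r^2-\alpha)(r^2-\beta)=P(r^2)$. The second equation of (2) follows by differentiation, or from $P'(\alpha)=0$ in the constant case $\alpha=\beta$.

Take each listed function on the largest interval about $0$ where it is finite and positive. It is even, and it takes every value $\rho>0$ with $P(\rho^2)\ge0$. It therefore realizes every initial condition $(r,r')$ allowed by the first equation of (2). By uniqueness for the second equation, every positive solution is part of a translate of it.

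*The angle.* If $C=\sigma H$, then (3) gives $\psi'=H$. Otherwise $P(\sigma)=-\eta(\sigma H-C)^2\ne0$, so $\alpha\ne\sigma$. All Jacobi functions below are evaluated at $\Xi t$.

In cases I and III we have $r^2=\alpha-\omega\operatorname{sn}^2$, so
$$\psi'=H+\frac{\sigma H-C}{\alpha-\sigma-\omega\operatorname{sn}^2}.$$
In case II with $\sigma=\pm1$,
$$\psi'=\frac{H\alpha-C\operatorname{cn}^2}{\alpha-\sigma\operatorname{cn}^2}=\sigma C+\frac{\alpha(H-\sigma C)}{\alpha-\sigma+\sigma\operatorname{sn}^2}.$$
In case II with $\sigma=0$, put $j=\operatorname{sgn}C$. Then $P(u)=u^2-(Hu-C)^2$, so $\alpha=C/(H+j)$, $\beta=C/(H-j)$ and $p^2=(1+jH)/2$. Hence
$$\psi'=H-(H+j)\operatorname{cn}^2=j\,(1-2\operatorname{dn}^2).$$
These are the derivatives of the stated formulas. ∎

## 4. Proof of Theorem 2

**Step 1: pass to a cmc front.** Substitute (4) into (5) and multiply by $(1+\lambda\tilde k_1)(1+\lambda\tilde k_2)$. The result is a relation of the same form, whose coefficients satisfy
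$$\tilde a=a+2b\lambda+c\lambda^2,\qquad \tilde a\pm2\tilde b+\tilde c=(1\pm\lambda)^2(a\pm2b+c).$$
The second formula follows by putting $\tilde k_1=\tilde k_2=\pm1$.

By hypothesis, the numbers $a\pm2b+c$ have opposite signs. They are the values of $\tilde a$ at $\lambda=\pm1$, so $\tilde a=0$ for some $\lambda\in(-1,1)$. For this $\lambda$, the numbers $\tilde c\pm2\tilde b$ have opposite signs, so $|\tilde c|<2|\tilde b|$. Passing to this parallel front, we may assume that
$$k_1+k_2=2H,\qquad H\text{ constant},\quad |H|<1.$$
In homogeneous coordinates, this relation says that if one $k_i$ is infinite, so is the other. Hence $f$ is an immersion away from umbilics, and at an umbilic $k_1=k_2\in\{H,\infty\}$.

Suppose that every point is umbilic. If $k_i\equiv H$, the front is part of the surface in case II with $C=0$. If $k_i\equiv\infty$, then $f$ is constant and its parallels lie in round spheres. So we may assume that the non-umbilic set has a component $U$.

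**Step 2: find the rotations.** Take curvature line coordinates $(s,\theta)$ on a rectangle in $U$, so that
$$n_s=-k_1f_s,\qquad n_\theta=-k_2f_\theta.$$
By the channel condition, $k_2$ and $k_1=2H-k_2$ depend only on $s$. Equating the mixed derivatives of $n$ gives $2(H-k_2)f_{\theta s}=k_2'f_\theta$. With $r(s)=|H-k_2|^{-1/2}$, this says that $(f_\theta/r)_s=0$. After reparametrizing $\theta$, we therefore have
$$f_\theta=r(s)\,e(\theta),\qquad\langle e,e\rangle=1.$$

Put $v=-e_\theta$, so that $v\perp e$. Let $z$ be any of $f$, $f_s$, $n$. Then $z\perp e$, and $z_\theta=g(s)e$ with $g=r$, $r'$, $-k_2r$ respectively. Differentiating $\langle z,e\rangle=0$ twice in $\theta$ gives
$$\langle z,v\rangle=g(s),\qquad\langle z,v_\theta\rangle=0.$$
These three vectors $z$ span $e^\perp$, so $v_\theta$ is a multiple of $e$.

The map $A$ in (1) is bilinear and alternating in $(e,v)$. Since $e_\theta=-v$ and $v_\theta\parallel e$, it follows that **$A$ is constant**. Moreover $Af=re=f_\theta$. Hence
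$$f(s,\theta)=\exp(\theta A)f(s,0),\qquad f(s,0)\perp e(0).$$
So $f$ is rotational on the rectangle, and it falls under case II of Theorem 1.

**Step 3: pass from local to global.** A skew map that vanishes on an open piece of $f$ kills $f$, $f_s$ and $f_\theta$, and so is zero. Hence the equation $Af=|H-k_2|^{-1/2}e$ determines $A$ up to the sign of the principal direction $e$. The pair $\pm A$ is therefore the same throughout $U$. Since $An=-k_2re$, on $U$ we have
$$\langle Af,Af\rangle=|H-k_2|^{-1},\qquad\langle A(n+Hf),A(n+Hf)\rangle=|H-k_2|.$$
The left sides are continuous on all of $M$, so $k_2$ cannot tend to $H$ or to $\infty$ at a boundary point of $U$. But a boundary point would be an umbilic. Hence $U=M$.

Finally, extend each local piece by letting $\theta$ range over $\mathbb R$ and continuing the profile maximally by (2) and (7). Overlapping pieces share $\pm A$ and an arc of a meridian, so they have the same extension. Since $M$ is connected, $f(M)$ lies in a single surface of case II. ∎

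## 5. Comparison with the statements in [P]

In cases I and II, our $(\varepsilon,\delta)$ is Polly's $(\kappa,\kappa_1)$. The constants $C$, $p$ and $\Xi$ are the same as his, and $\psi$ agrees up to the reflection $\psi\mapsto-\psi$. Case I gives his Theorems 4.6–4.8, and case II gives Theorems 4.14 and 4.15. Case III, with $H=1/\bar H$, gives Theorem 5.3.

Our statements include three small corrections to the arXiv text.

- The double root $\alpha=\beta$ must be allowed in case I. It gives the tubes about geodesics, such as the Clifford torus ($H=0$, $C=1/2$).
- In the elliptic case of Theorem 5.3, $\cosh$ and $\sinh$ must be exchanged where $r^2<1$. Otherwise the displayed Gauss map has squared length $2r^2-1$.
- In Theorem 4.8 the roots are $C/(H\pm1)$, and in Theorem 4.15 the variable $s$ should be $t$.

The converse in Theorem 1(a) also shows which constants $C$ occur. They are exactly those for which $P(u)\ge0$ for some $u>0$.

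Part (a) covers the borderline case $H^2=1$ in $H^3$ and $dS^3$ as well, which is treated in [P, Examples 4.3 and 5.2]. There $L=0$, and the second equation of (2) is the linear equation $r''=(\delta+2\eta HC)\,r$.
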